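\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\so}{\bar o}
\newcommand{\tO}{\tilde O}
\newcommand{\jj}{\mathsf j}
\newcommand{\kk}{\mathsf k}
\newcommand{\pp}{\mathsf p}
\newcommand{\JJ}{\mathsf J}
\newcommand{\KK}{\mathsf K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\bt}{\boldsymbol\tau}
\newcommand{\bn}{\mathbf n}
\newcommand{\bu}{\mathbf u}
\newcommand{\bb}{\mathbf b}
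\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}

\title{A sharp threshold for Hamming balls\\ to maximise the largest eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bollob\'as, Lee and Letzter proved that, for large $d$, a Hamming ball of fixed
radius $i$ maximises the largest eigenvalue among the subgraphs of the cube $Q_d$
of its order. They asked whether this remains true whenever $d/2-i$ is
sufficiently large. We determine how large it must be. For radii between
$\eps d$ and $d/2$, the ball is the unique maximiser if
$d/2-i\ge((3/2)^{1/3}+\eps)d^{2/3}$, and it is not a maximiser if
$d/2-i\le((3/2)^{1/3}-\eps)d^{2/3}$. We also find the asymptotic amount by which
the ball loses when $d/2-i$ has order $d^{2/3}$.
\end{abstract}

\section{Introduction}

Bounding the largest adjacency eigenvalue $\lam_1(G)$ of a graph in terms of its
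size is an old problem. For graphs with a given number of edges, the bounds of
Brualdi and Hoffman~\cite{BH} and Stanley~\cite{St} are attained by cliques. If
instead the number of vertices is given, and the graph has to lie in a regular
host, we obtain a discrete form of the Faber--Krahn problem. This paper concerns
the case where the host is the $d$-dimensional cube $Q_d$. The following question
is due to Fink (see~\cite{BLL}) and, in a weaker form motivated by coding theory,
to Friedman and Tillich~\cite{FT}.

\begin{question}
What is the maximum $\Lambda(m)$ of $\lam_1(G)$ over the subgraphs $G$ of $Q_d$
with at most $m$ vertices?
\end{question}

The natural candidates are Hamming balls. The \emph{Hamming ball} $H_d^i$ is the
subgraph induced by the vertices within distance $i$ of a given vertex.
Samorodnitsky~\cite{Sa} proved, by means of a logarithmic Sobolev inequality, that
balls of growing radius are asymptotically optimal. Bollob\'as, Lee and
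Letzter~\cite{BLL} proved this for all $i=o(d)$ by compressions. Avni and
Samorodnitsky~\cite{AS} showed that balls also minimise $d-\lam_1$ asymptotically,
as long as they contain $o(2^d)$ vertices.

Exact optimality is more delicate. It was proved in~\cite{BLL} for fixed $i$ and
$d\ge d_0(i)$. The same paper notes that it fails for $i=d/2-1$, and asks whether
it holds whenever $d/2-i$ is sufficiently large. Our main result locates the
transition. Put $\theta_0=(3/2)^{1/3}$.

\begin{restatable}{thm}{thmMain}\label{thm:main}
Let $\eps>0$ and let $d\ge d_0(\eps)$.
\begin{enumerate}
\item[(i)] If $\eps d\le i\le d/2-(\theta_0+\eps)d^{2/3}$, then every subgraph $G$
of $Q_d$ with $|H_d^i|$ vertices satisfies $\lam_1(G)\le\lam_1(H_d^i)$, with
equality only if $G$ is a Hamming ball.
\item[(ii)] If $d/2-(\theta_0-\eps)d^{2/3}\le i\le d/2$, then
$\Lambda(|H_d^i|)>\lam_1(H_d^i)$.
\end{enumerate}
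\end{restatable}

The proof also shows how the maximum separates from the eigenvalue of the ball.

\begin{thm}\label{thm:window}
Let $\theta>0$ be fixed and let $i=d/2-(\theta+o(1))d^{2/3}$. Then
\[
\Lambda(|H_d^i|)=\lam_1(H_d^i)+
\Big(\frac{\max(3-2\theta^3,0)^2}{6\theta^2}+o(1)\Big)d^{-1/3}.
\]
\end{thm}

The graphs that beat the ball are products $H_{d'}^{i'}\times Q_{d-d'}$. A ball in
fewer coordinates has a worse large deviation rate. On the other hand, its layers
are further apart, and this helps, because the eigenvector need only vanish on the
first layer outside the ball. The two effects balance at
$d/2-i=\theta_0d^{2/3}$. Our argument needs $i\ge\eps d$, and we do not treat
unbounded radii $i=o(d)$.

Several ingredients come from earlier work. We use a compression from~\cite{BLL}
and a form of the inequality of~\cite{Sa}. Lemma~\ref{lem:fil} is a discrete
counterpart of a theorem of Fathi, Indrei and Ledoux~\cite{FIL}, and
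Lemma~\ref{lem:product} is a consequence of the product test of Harrow and
Montanaro~\cite{HM}.

Section~\ref{sec:entropy} collects these tools, and Section~\ref{sec:ball}
describes the eigenvector of the ball. In Section~\ref{sec:not} we prove
Theorem~\ref{thm:main}(ii). In Section~\ref{sec:rough} we find the rough shape of
a maximiser, and in Section~\ref{sec:best} we use it to prove
Theorem~\ref{thm:main}(i) and complete the proof of Theorem~\ref{thm:window}.
Section~\ref{sec:conclusion} contains some closing remarks.

\section{Compressions and entropy}\label{sec:entropy}

We take $V(Q_d)=\{-1,1\}^d$, write $A$ for the adjacency matrix, and identify
vertex sets with induced subgraphs. The vertex $x^j$ is $x$ with coordinate $j$
flipped, and $\nabla_j\varphi$ is the value of $\varphi$ at $x_j=1$ minus its
value at $x_j=-1$. A set $U$ is a \emph{maximiser} if
$\lam_1(U)=\Lambda(|U|)$. Adding a neighbouring vertex to a connected graph
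increases $\lam_1$. So $\Lambda$ is strictly increasing on $\{1,\dots,2^d\}$, and
maximisers are connected. Perron vectors are non-negative, have norm $1$, and are
extended by zero.

\begin{lem}\label{lem:mono}
After reflecting some coordinates, the Perron vector $f$ of a maximiser $U$ is
non-decreasing in every coordinate.
\end{lem}

\begin{proof}
Fix a direction and write vertices as $(x,\pm)$. Let $\bar f(x,+)$ and
$\bar f(x,-)$ be the larger and the smaller of $f(x,\pm)$. By the rearrangement
inequality, this compression does not decrease $\langle Af,f\rangle$. So $\bar f$
is also the Perron vector of a maximiser. Suppose that $x$ lies in the projection
of $U$ and $f(x,+)\ge f(x,-)$. Comparing the two eigenvalue equations at $(x,+)$
gives $\bar f(y,+)=f(y,+)$ for every neighbour $y$ of $x$. The projection is
connected, so $\bar f=f$. If there is no such $x$, we reflect.
\end{proof}

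Let $X$ have law $\mu=f^2$, where $f\ge0$. Write $m_j=\E[X_j\mid X_{-j}]$, where
$X_{-j}$ denotes the other coordinates. With $H$ the Shannon entropy, put
\[
T(\mu)=H(X)-\sum_jH(X_j\mid X_{-j})\ge0.
\]
This is Han's dual total correlation~\cite{Han}. Let $D(\mu\|\mu')$ denote relative
entropy, and $D(\mu)$ entropy relative to the uniform measure. Define
\[
\jj(m)=1-\sqrt{1-m^2},\qquad
\kk(m)=\tfrac{1+m}2\log(1+m)+\tfrac{1-m}2\log(1-m).
\]
Directly from the definitions,
\begin{equation}\label{eq:basic}
d-\langle Af,f\rangle=\sum_j\E\,\jj(m_j),\qquad
D(\mu)=\sum_j\E\,\kk(m_j)-T(\mu).
\end{equation}
We write $\JJ(m,m')=\jj(m)-\jj(m')-\jj'(m')(m-m')$, and define $\KK$ from $\kk$ in
the same way. Both are at least $(m-m')^2/2$, and both are $O((m-m')^2)$ when $m'$
is bounded away from $\pm1$.

\begin{lem}\label{lem:fil}
If $\Var_\mu\zeta\le C\,\E_\mu\sum_j(\nabla_j\zeta)^2$ for all $\zeta$, then
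$T(\mu)\ge c\sum_j\Var m_j$, where $c>0$ depends only on $C$.
\end{lem}

\begin{proof}
Let $Y_j=e_jX_j$, where the $e_j$ are independent signs with a small mean
$\rho>0$. Given a function $\varphi(Y)$, put
$\bar\varphi(x)=\E[\varphi(Y)\mid X=x]$. Then
\[
\bar\varphi(x^j)-\bar\varphi(x)=
\E\Big[\varphi(Y)\Big(\frac{1-\rho e_j}{1+\rho e_j}-1\Big)\Bigm|X=x\Big].
\]
The factors in parentheses are orthogonal and have mean square $O(\rho^2)$. By
Bessel's inequality and the hypothesis,
$\Var\bar\varphi(X)\le\frac12\Var\varphi(Y)$ if $\rho$ is small enough. By duality,
$\Var\E[\zeta(X)\mid Y]\le\frac12\Var\zeta(X)$ for every $\zeta$.

Conditioning on $Y_j$ lowers $T$ on average by
$I(X;Y_j)-I(X_j;Y_j\mid X_{-j})=I(X_{-j};Y_j)$, where $I$ is mutual information.
Condition on $Y_1,Y_2,\dots$ in turn and apply Pinsker's inequality:
\[
T(\mu)\ge\sum_jI(X_{-j};Y_j\mid Y_1,\dots,Y_{j-1})
\ge\frac{\rho^2}2\sum_j\E\Var(m_j\mid Y)\ge\frac{\rho^2}4\sum_j\Var m_j.\qedhere
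\]
\end{proof}

\begin{lem}\label{lem:product}
For every $\mu$ there is a product measure $\mu'$ with
$\sum_x(\sqrt{\mu(x)}-\sqrt{\mu'(x)})^2=O(T(\mu))$.
\end{lem}

\begin{proof}
For $S\subseteq[d]$, view $f=\sqrt\mu$ as a matrix with rows $x_S$ and columns
$x_{S^c}$. Let $t_S$ be the sum of the fourth powers of its singular values.
Harrow and Montanaro~\cite[Theorem~1 and Lemma~2]{HM} proved that
$2^{-d}\sum_St_S\le1-\frac{11}{512}\varepsilon$, where $1-\varepsilon$ is the
maximum of $|\langle f,f_1\otimes\dots\otimes f_d\rangle|^2$ over unit vectors
$f_j\in\mathbb C^2$. As $f\ge0$, we may take $f_j\ge0$. Subadditivity of entropy
gives $I(X_S;X_{S^c})\le T(\mu)$. So, by Jensen's inequality,
$t_S\ge\langle f,\sqrt{\mu_S\otimes\mu_{S^c}}\rangle^4\ge e^{-2T(\mu)}$, where
$\mu_S$ is the marginal on $S$. Hence $\varepsilon=O(T(\mu))$.
\end{proof}

\section{The eigenvector of the Hamming ball}\label{sec:ball}

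From now on $\eps d\le i\le d/2$, and constants may depend on $\eps$. Put
$t=d/2-i$, $B=\{x:\sum x_j\ge2t\}$ and $\lam=\lam_1(B)=d-2\nu$. Define $u>0$ by
$\lam=d/\cosh u$, and set
\[
\tau=\tanh u,\qquad \beta=\frac{\sinh u}u,\qquad s=u\sqrt d,\qquad
\ell=\Big(\frac{2du^3}{\cosh u\sinh u}\Big)^{1/3}.
\]
On radial functions, the adjacency matrix of $B$ is a Jacobi matrix with entries
$\sqrt{k(d-k+1)}$, $k\le i$. Hence $1\le\lam/\sqrt{i(d-i+1)}\le2$, which gives
\begin{equation}\label{eq:u}
u=O(1),\qquad \ell\asymp s^{2/3},\qquad d-\lam\asymp s^2,\qquad
d^2\tau^2\ge4t^2-2d.
\end{equation}

For $r>-d$ let
$\phi_{d,\nu}(r)=\int e^{br}(\sinh b)^{-\nu-1}(\cosh b)^{\nu-d-1}\,db$, taken along
a thin loop around the negative real axis. Integration by parts yields the radial
eigenvalue equation
\begin{equation}\label{eq:rec}
\tfrac{d+r}2\,\phi_{d,\nu}(r-2)+\tfrac{d-r}2\,\phi_{d,\nu}(r+2)
=(d-2\nu)\,\phi_{d,\nu}(r).
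\end{equation}
We use the variable $z=u(r-d\tau)$ and the eigenvalue $\lam+\beta\kappa$, and we
remove a factor $e^{z/2}$. After normalisation this gives
\[
a_\kappa(z)=\frac{\ell}{2\pi\mathrm i}\int e^{(b-1/2)z+\Phi(b)-\Phi(1/2)}
\Big(\frac{\tanh bu}{\tanh(u/2)}\Big)^{\beta\kappa/2}
\frac{\sinh u}{\sinh2bu}\,db,
\]
where $\Phi(b)=bdu\tau-\nu\log\sinh bu-(d-\nu)\log\cosh bu$. For $a=a_\kappa$,
equation~\eqref{eq:rec} becomes
\begin{equation}\label{eq:rec2}
\frac\lam2\big(a(z-2u)-2a(z)+a(z+2u)\big)
+\frac z{2u}\big(e^{-u}a(z-2u)-e^ua(z+2u)\big)=\beta\kappa a(z).
\end{equation}
Call $\kappa\ge0$ \emph{admissible} if $\nu-\beta\kappa/2$ is an integer. Let
$\alpha<0$ be the largest zero of the Airy function $\Ai$.

\begin{lem}\label{lem:airy}
Suppose that $s\to\infty$, and let $|\kappa|\le C\ell$, where $C$ is any constant.
\begin{enumerate}
\item[(a)] We have $a_\kappa(z)=\Ai((z+\kappa)/\ell)+O(1/\ell)$, both for complex
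$|z|\le C\ell$ and for real $z\ge0$. For real $z\ge-C\ell$ and fixed $n\ge0$ we
have $a_\kappa^{(n)}(z)=O(\ell/(\ell+|z|)^{n+1})$.
\item[(b)] The function $a_\kappa$ has a zero $z_\kappa=\alpha\ell-\kappa+O(1)$,
with $\partial_\kappa z_\kappa=-1+O(1/\ell)$ and $z_0=u(2t-2-d\tau)$. Writing
$w=z-z_\kappa$, we have $a_\kappa(z)=(w/\ell)R(w/\ell,\kappa/\ell)$, where $R$ is
analytic and $R(x,y)=\Ai(\alpha+x)/x+O(1/\ell)$ on bounded complex sets.
\item[(c)] If $\kappa$ is admissible, then $a_\kappa>0$ for $w>0$. For $w\ge1$ and
fixed $n\ge1$, the function $\psi_\kappa=a_\kappa'/a_\kappa$ satisfies
\[
\psi_\kappa^2+|\psi_\kappa'|=O(\rho^2)\quad\text{and}\quad
a_\kappa^{(n)}/a_\kappa=O(\min(1,\rho)),\qquad\text{where }\rho^2=w^{-2}+w/s^2.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $b=1/2+y$. We have
\[
\Phi'(b)=-\frac{du(\cosh2yu-1)}{\cosh u\sinh2bu},\qquad\text{so}\qquad
\Phi(b)-\Phi(\tfrac12)=-\tfrac13\ell^3y^3(1+O(y)).
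\]
Deform the contour so that it leaves $1/2$ along segments of small constant length
in the directions $e^{\pm2\pi\mathrm i/3}$, follows a curve
$|\tanh bu|=\text{const}$ to the negative axis, and then follows that axis. With
$v=\tanh bu$ we have
$e^\Phi=v^{-\nu}(1+v)^{d(1+\tau)/2}(1-v)^{d(1-\tau)/2}$. The modulus of this
expression decreases along the curve, because $\Re b<1/2$ there, and it decreases
along the axis. So on the whole contour
\[
\Re y\le-c|y|\qquad\text{and}\qquad
\Re(\Phi(b)-\Phi(\tfrac12))\le-cs^2\min(|y|^3,|y|).
\]
The factor involving $\kappa$ is $\exp(\kappa y+O(\kappa y^2))$ near $y=0$, and
$\exp O(|\kappa y|)$ everywhere. Both assertions follow on substituting $Y=\ell y$
and comparing with $\Ai(x)=\frac1{2\pi\mathrm i}\int e^{xY-Y^3/3}\,dY$.

(b) Everything except the value of $z_0$ follows from (a), Rouch\'e's theorem and
Cauchy's estimates. By~\eqref{eq:rec}, the values of $\phi_{d,\nu}$ at
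$d,d-2,\dots,2t$ are proportional to the Perron vector of $B$, and its value at
$2t-2$ is zero. Since $u(2t-2-d\tau)\le O(1)$ by~\eqref{eq:u}, part (a) identifies
this zero with $z_0$.

(c) Now $e^{z/2}a_\kappa(z)$ is a multiple of a Krawtchouk polynomial. Its zeros
$x_k$ are real: in the variable $r$ they are the eigenvalues of the Jacobi matrix
with entries $\sqrt{k(d-k+1)}$, $k<\nu-\beta\kappa/2$. As
$2\sqrt{\nu(d-\nu)}=d\tau$, we have $x_k\le O(1)$, so the largest zero is
$z_\kappa$. Thus $\psi_\kappa+\frac12=\sum(z-x_k)^{-1}$ and $|\psi_\kappa'|$ are
positive and decreasing for $w>0$. With (b), this gives $\psi_\kappa=O(1)$,
$\psi_\kappa^{(n)}=O(1/w)$ and
$\psi_\kappa'=O(\min(w,\ell)^{-2})=O(\rho^2)$. Finally, for $w\ge c\ell$, dividing
\eqref{eq:rec2} by $a(z)$ gives $s^2\psi_\kappa^2=O(|z|+\kappa+s^2\rho^2)$. For
smaller $w$, part (b) gives $\psi_\kappa=O(1/w)$.
\end{proof}

In particular $d\tau\sim2t$ when $s\to\infty$. So $t\sim\theta d^{2/3}$ corresponds
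to $us^2\to8\theta^3$, and the threshold in Theorem~\ref{thm:main} is $us^2=12$.

\section{Hamming ball is not best beyond the threshold}\label{sec:not}

In this section we prove Theorem~\ref{thm:main}(ii) and the lower bound in
Theorem~\ref{thm:window}. We find a ball in fewer coordinates with at least as good
an eigenvalue and a smaller density.

Call $x=(2t-2)/\sqrt d$ the \emph{wall} of $H_d^i$. Passing to a subsequence, we
may assume that $t/d^{2/3}\to\theta\in[0,\theta_0)$ and that $x$ has a limit in
$[0,\infty]$. Fix $r>1$ and let $d'\sim d/r^2$. We claim that
$y\mapsto\phi_{d',\nu}(y\sqrt{d'})$ has a simple zero at
\begin{equation}\label{eq:shift}
x'=x-\frac{x^3}{8d}(r^2-1)+o(d^{-1/2}).
\end{equation}

Suppose first that $x$ is bounded. Then so are $s$ and $\nu$, by
Lemma~\ref{lem:airy}(b). For $n\in\{d,d'\}$, a multiple of $\phi_{n,\nu}(y\sqrt n)$
equals $\int e^{by-b^2/2}b^{-\nu-1}\,db+O(1/d)$, locally uniformly in complex $y$.
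The integral is a non-zero solution of Hermite's equation, so its zeros are simple.
Hence $x'=x+O(1/d)$.

If $x\to\infty$, then $s\sim x$ and $\nu\sim s^2/4$. In dimension $n=s^2/v^2$ the
integrand can be written as
$e^{bsy}(v^{-1}\sinh bv)^{-\nu-1}(\cosh bv)^{\nu-n-1}$. Let $v$ go from $u$ to
$s/\sqrt{d'}$. The logarithmic derivative of the integrand with respect to $v^2$ is
$s^2(b^2+b^4+o(1))/12$ near $b=1/2$, and $O(s^2(1+|b|)^4)$ on the contour of
Lemma~\ref{lem:airy}. Since $su\to0$, the Airy approximation persists throughout.
Expand this derivative about $b=1/2$. At a zero of the integral, the constant term
contributes nothing, and the linear term, whose coefficient is $(1+o(1))s^2/8$,
dominates the rest. So the zero, in the variable $sy$, moves at the rate
$-(1+o(1))s^2/8$. This proves~\eqref{eq:shift}.

The case $x\to0$ is now easy. The Hermite integral vanishes at $y=0$ only for odd
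$\nu$, so $\lam\le d-2+o(1)$, while $|B|\sim2^{d-1}$. The product of $Q_{d-3}$ with
a path on three vertices is smaller, and has eigenvalue $d-3+\sqrt2$.

Otherwise $x$ is bounded away from $0$. Changing $d'$ by $2$ while keeping $d'-2i'$
fixed moves the wall of $H_{d'}^{i'}$ by $\Theta(x/d)$. So we can choose
$d'\sim d/r^2$ and $i'$ such that this wall lies below $x'$ by $o(d^{-1/2})$. Then
a real multiple of $\phi_{d',\nu}$ is positive on the last layer of $H_{d'}^{i'}$
and negative on the next layer. By~\eqref{eq:rec}, its positive part on the ball has
Rayleigh quotient greater than $d'-2\nu$. Thus $B'=H_{d'}^{i'}\times Q_{d-d'}$ has
$\lam_1(B')>\lam$.

Stirling's formula and the midpoint rule give
\[
\log\frac{|H_d^i|}{2^d}=\log\int_{x+1/\sqrt d}^\infty\frac{e^{-y^2/2}}{\sqrt{2\pi}}\,dy
-\frac{x^4}{12d}+O\Big(\frac{1+x^2}d\Big).
\]
The logarithm of the Gaussian tail has derivative at most $-y$ at $y$. Using the
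same formula in dimension $d'$, together with~\eqref{eq:shift} and
$x^3/\sqrt d\to8\theta^3$, we obtain
\[
\log\frac{|B|}{|B'|}\ge\frac x{\sqrt d}
\Big((r-1)-\frac{\theta^3}3(r^2-1)+o(1)\Big).
\]
Since $\theta^3<3/2$, this is positive for $r$ close to $1$, which proves
Theorem~\ref{thm:main}(ii).

If $\theta>0$, take $r=3/(2\theta^3)$. The right-hand side is then asymptotic to
$(3-2\theta^3)^2/(6\theta^2d^{1/3})$. By Lemma~\ref{lem:airy}(b), running the
construction with the eigenvalue $\lam+\beta\kappa$, where $\kappa\asymp d^{-1/3}$,
raises $\log|B'|$ by $(1+o(1))\kappa$. As $\beta\to1$, the lower bound in
Theorem~\ref{thm:window} follows. For $\theta\ge\theta_0$ that bound is trivial.

\section{Maximisers are close to half-spaces}\label{sec:rough}

In this section and the next we assume that $t\ge\eps d^{2/3}$, so that
$us^2\ge c$ and $s\ge cd^{1/6}$. Let $U$ be a maximiser with $|U|=|B|$, oriented as
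in Lemma~\ref{lem:mono}. Let $f$ be its Perron vector, and put $\mu=f^2$ and
$\Gamma=\lam_1(U)-\lam\ge0$.

We write $P\lesssim Q$, or $P=\tO(Q)$, if $|P|\le(\log d)^CQ$. We write $P=\so(Q)$
if $|P|\le d^{-c}Q$. A quantity is \emph{negligible} if it is $O(d^{-C})$ for every
$C$.

\subsection{The spectral gap}

Put $\pp(m)=\jj(m)-\jj(\tau)-\beta(\kk(m)-\kk(\tau))$. Since
$\pp'(\tanh v)=\sinh v-\beta v$, we have
\begin{equation}\label{eq:p}
\pp(m)\ge(m^2-\tau^2)^2/24\qquad\text{and}\qquad\pp''\ge-O(u^2).
\end{equation}
For any probability measure $\mu'=f'^2$ with $f'\ge0$, let
$\delta(\mu')=\sum_j\E_{\mu'}\pp(m_j)+\beta T(\mu')$. By~\eqref{eq:basic},
\begin{equation}\label{eq:lsi}
\lam-\langle Af',f'\rangle=\beta\big(D(\mu')-d\,\kk(\tau)\big)+\delta(\mu').
\end{equation}
The fact that $\delta\ge0$ is the inequality of~\cite{Sa} in tangent form. The
product measure with means $\tau$ gives each vertex of $B$ mass at least
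$2^{-d}e^{d\kk(\tau)+z_0}$, so
\begin{equation}\label{eq:size}
\log(2^d/|B|)\ge d\,\kk(\tau)+z_0.
\end{equation}
Suppose that $f'$ is supported on at most $|B|$ vertices and
$\langle Af',f'\rangle\ge\lam-1$. Then $D(\mu')\ge\log(2^d/|B|)$, and so all three
terms of~\eqref{eq:lsi} are $O(\ell)$.

\begin{lem}\label{lem:gap}
For every function $\zeta$,
$\ \Var_\mu\zeta\le C\sum_{xy\in E(Q_d)}f(x)f(y)(\zeta(x)-\zeta(y))^2$.
\end{lem}

\begin{proof}
The assertion says that $\lam_1(U)-\lam_2(U)\ge1/C$. Put $m=|B|$. As in the
Krahn--Szeg\H o inequality, taking the positive or negative part of a second
eigenvector shows that $\lam_2(U)\le\Lambda(m/2)$. Suppose then that
$\Lambda(m)-\Lambda(m/2)\le\vartheta$, where $\vartheta$ is a small constant.

Let $U'$ be a set with Perron vector $f'$. Let $U'_\pm$ and $f'_\pm$ be their
sections in direction $j$, and put $c_j=\langle f'_+,f'_-\rangle$. The eigenvalue
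equation gives
\begin{equation}\label{eq:double}
\|f'_\pm\|^2\big(1+\lam_1(U')-\lam_1(U'_\pm\times Q_1)\big)\le c_j.
\end{equation}
If $|U'|\le m$, then $\sum_j(1-2c_j)=d-\lam_1(U')\ge cs^2$. Take $U'$ to be a
maximiser of size $\lfloor m/2\rfloor$, and apply~\eqref{eq:double} to the heavier
section in the direction with least $c_j$. This gives $\vartheta\ge cu^2$.

Next let $U'$ maximise $\lam_1(U')-100\vartheta(|U'|/m-\frac12)_+^2$ subject to
$|U'|\le m$. Then $|U'|\le0.6m$ and $\lam_1(U')\ge\lam-\vartheta$. Let $b_j$ be the
average of $x_j$ over $U'$, so that $|U'_\pm\times Q_1|=(1\pm b_j)|U'|$. By
subadditivity of entropy and~\eqref{eq:lsi},
$\sum b_j^2\le2\log(2^d/|U'|)=O(s^2)$.

If $|b_j|\le\frac12$, both doubled sections compete with $U'$. So the bracket
in~\eqref{eq:double} is at least $1\mp\vartheta'b_j-O(\vartheta b_j^2)$, for some
$\vartheta'=O(\vartheta)$. Since $\|f'_+\|^2+\|f'_-\|^2=1$, we get
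$1-2c_j=O(\vartheta b_j^2)$. There are $O(s^2)$ other directions, and for these we
use $1-2c_j=\E\,\jj(m_j)\le\tau^2+\E|m_j^2-\tau^2|$. By~\eqref{eq:p} and
Cauchy--Schwarz, they contribute $O(u^2s^2+s\sqrt\ell)$. Altogether
$cs^2\le O(\vartheta s^2+s\sqrt\ell)$, a contradiction.
\end{proof}

Thus Lemma~\ref{lem:fil} applies to $\mu$ and to all its marginals. Also, a linear
form $Y=\sum c_jx_j$ with $|c|=1$ satisfies $\mu(|Y-\E_\mu Y|>r)\le Ce^{-r/C}$.
Indeed, applying Lemma~\ref{lem:gap} to $Y$ truncated to an interval of large
constant length shows that the tail halves across each such interval beyond the
median.

\subsection{Choosing the half-space}

Let $\bar m_j=\E_\mu x_j\ge0$. If $M_j\in[-1,1]$ are random variables with means
$\bar m_j$, then~\eqref{eq:p} gives
\begin{equation}\label{eq:means}
\sum_j(\bar m_j^2-\tau^2)^2=O\Big(\sum_j\big(\E\,\pp(M_j)+\Var M_j\big)\Big).
\end{equation}
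For $M_j=m_j$ the right-hand side is $O(\delta(\mu))=O(\ell)$. Put
$v_j=\min(\artanh\bar m_j,u+1)$, and call $j$ \emph{capped} if $v_j=u+1$. Then
$\sum(v_j^2-u^2)^2=O(\ell)$. Expanding $\sum\E\,\jj(m_j)=d\,\jj(\tau)+O(\ell)$ to
first order in the $v_j^2-u^2$ shows that $\sum v_j^2=s^2+O(\ell)$. Rescale the
$v_j$ by a common factor $1+O(\ell/s^2)$ to obtain \emph{weights} $u_j$ with
$\sum u_j^2=s^2$, and put
\[
\Delta=\sum_j(u_j^2-u^2)^2.
\]
If $\Delta<u^4/s$, we reset every $u_j$ to $u$, so that $\Delta=0$. We call this the
\emph{balanced} case. In the \emph{unbalanced} case we keep the weights. Note that
in that case every negligible quantity is $\so(\Delta)$. Write
\[
\tau_j=\tanh u_j,\qquad n_j=u_j(1-\tau_j^2),\qquad
\sigma^2=\sum u_jn_j\asymp s^2,\qquad u_*=\max u_j=O(1),
\]
and let $\bu,\bt,\bn,\bar m$ be the corresponding vectors. The construction gives the
following facts.
\begin{enumerate}
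\item[(W1)] $\Delta=O(\sum(\bar m_j^2-\tau^2)^2)=O(\ell)$ and
$|\bar m-\bt|^2=O(1+\Delta)$.
\item[(W2)] In the balanced case, $\bar m-\bt$ is within $O(u/\sqrt s)$ of a
multiple of $\bn$. In the unbalanced case $u_*^2\le2\sqrt{s\Delta}$, and if no
coordinate is capped then $\bar m-\bt$ is within
$O((\ell/s^2)^2su_*^2)=\so(\sqrt\Delta)$ of a multiple of $\bn$.
\item[(W3)] If $F$ is even, then $\sum F(u_j)=dF(u)+O(\|F\|_{C^4}\Delta)$. This
follows by Taylor expansion in $u_j^2$.
\end{enumerate}

Let $\gamma$ be the product measure with means $\tau_j$. From now on, norms and
inner products of functions on the cube refer to $\gamma$. Put $g=f/\sqrt\gamma$ and
\[
Z=\log(2^d\gamma)-d\,\kk(\tau)=\sum u_jx_j-du\tau+\delta_0,\qquad
W=\sum_j\big(\pp(\tau_j)+\pp'(\tau_j)(x_j-\tau_j)\big).
\]
By (W3), the constant $\delta_0$, the mean $\E_\gamma Z$ and the sums
$\sum\pp(\tau_j)$, $\sum\pp'(\tau_j)^2$ and $\sum\pp'(\tau_j)n_j$ are all
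$O(\Delta)$. For an edge $e=xy$, let $c_e=\sqrt{\gamma(x)\gamma(y)}$ and
$\nabla_e\varphi=\varphi(x)-\varphi(y)$, where $x$ is the upper end. Define
\begin{gather*}
\cE(\varphi)=\sum_ec_e(\nabla_e\varphi)^2=\sum_j\frac{\|\nabla_j\varphi\|^2}{2\cosh u_j},\\
\cH\varphi(x)=\sum_je^{-u_jx_j}\big(\varphi(x)-\varphi(x^j)\big)+\beta Z(x)\varphi(x).
\end{gather*}
Then $\langle\cH\varphi,\varphi\rangle=\cE(\varphi)+\beta\E_\gamma Z\varphi^2$. A
direct calculation gives $\sum_je^{-u_jx_j}=\lam-\beta Z-W$. Consequently
\begin{equation}\label{eq:conj}
(\lam-A)(\sqrt\gamma\,\varphi)=\sqrt\gamma\,(\cH+W)\varphi.
\end{equation}
For a probability measure $\mu'=\varphi^2\gamma$, identity~\eqref{eq:lsi} now reads
\begin{equation}\label{eq:lsi2}
\delta(\mu')=\cE(|\varphi|)+\E_{\mu'}W-\beta D(\mu'\|\gamma).
\end{equation}

Write $D=D(\mu\|\gamma)$. Then $D\le\sum\E\,\KK(m_j,\tau_j)=O(\ell)$, and so
$\E_\mu Z=D(\mu)-d\,\kk(\tau)-D=O(\ell)$. By~\eqref{eq:size},
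\begin{equation}\label{eq:atom}
\gamma(x)\le e^{Z(x)-z_0}/|U|.
\end{equation}
The Gibbs variational inequality therefore gives $\E_\mu(z_0-Z)_+\le D+\log2$, and
hence $\E_\mu|Z|=O(\ell)$.

The functions $a_\kappa(Z)$ are approximate eigenfunctions of $\cH$. To see this,
write $e^{-v}(a_\kappa(z-2v)-a_\kappa(z))=C(z,v)+S(z,v)$, with $C$ even and $S$ odd
in $v$. Equation~\eqref{eq:rec2} says that
$dC(z,u)+(d\tau+z/u)S(z,u)=\beta(z+\kappa)a_\kappa(z)$. Define $r(z,v)$ by
$S(z,v)-\frac vuS(z,u)=v(v^2-u^2)r(z,v)$. Let $a_\kappa^*(z)$ be the maximum of
$|a_\kappa'|,\dots,|a_\kappa^{(5)}|$ within distance $2u_*+1$ of $z$. Then $r$ and
its first derivatives are $O(a_\kappa^*)$, and (W3) gives
\begin{equation}\label{eq:res}
\mathrm{Res}_\kappa:=-(\cH+\beta\kappa)a_\kappa(Z)
=\sum_j(x_j-\tau_j)u_j(u_j^2-u^2)r(Z,u_j)+O(\Delta a_\kappa^*(Z)).
\end{equation}

Call $x$ \emph{typical} if
$|\sum c_j(x_j-\tau_j)|\le|c|(\log^2d+|\bar m-\bt|)$ for each of the vectors
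\[
c_j=\pp'(\tau_j),\qquad c_j=u_j^2(1\pm\tau_j)-u_ju(1\pm\tau),\qquad
c_j=u_j(u_j^2-u^2)r(z,u_j).
\]
Here $z$ runs over the multiples of $d^{-10}$ in the relevant range, and $\kappa$
over the boundedly many values used below. By concentration, the atypical vertices
and their neighbours have negligible measure under both $\mu$ and $\gamma$. In the
balanced case every vertex is typical. At typical vertices,
\begin{equation}\label{eq:typ}
|W|+|\mathrm{Res}_\kappa|/a_\kappa^*(Z)=O(\Delta+\sqrt\Delta\log^2d).
\end{equation}

\subsection{Little mass lies outside the half-space}

For a positive function $\Psi$, put $P_\Psi=-(\cH+W)\Psi/\Psi$ and
$c_e^\Psi=c_e\Psi(x)\Psi(y)$, where $e=xy$. Let $\omega=g/\Psi$. On $U$ we have
$(\cH+W+\Gamma)g=0$. Summation by parts shows that, for $\zeta\ge0$ supported on
$U$,
\begin{equation}\label{eq:cacc}
\sum_ec_e^\Psi\,\nabla_e\omega\,\nabla_e\zeta
=\E_\gamma(P_\Psi-\Gamma)\Psi^2\omega\zeta\le\E_\gamma P_\Psi\Psi^2\omega\zeta.
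\end{equation}
We first combine this Caccioppoli-type inequality with the spectral gap.

\begin{lem}\label{lem:tail}
Let $K_0\ge\log^{10}d$ and $\cO=\{Z\le z_0-K\}$. Suppose that $\Psi\le1$, that
$P_\Psi\le d^C$ everywhere, and that $P_\Psi\le CK_0$ at typical vertices outside
$\cO$. If $\mu(\omega>M)\le\frac12$ and $2\log M\le K-K_0^{3/4}$, then
\[
\mu(\cO)\le\varepsilon\,\big(\mu(\omega>M)+|U\cap\cO|/|U|\big)
+d^{O(1)}\mu(\mathrm{atypical}),
\]
where $\varepsilon$ is negligible.
\end{lem}

\begin{proof}
Put $v=|U\cap\cO|/|U|$, so that $\gamma(U\cap\cO)\le e^{-K}v$ by~\eqref{eq:atom}.
Let $M\le M_1<M_2=e^RM_1$, and let $\tilde\omega$ be $\omega$ truncated to
$[M_1,M_2]$. By Cauchy--Schwarz,
$\omega(x)\omega(y)(\nabla_e\log\tilde\omega)^2\le\nabla_e\omega\,\nabla_e\tilde\omega$.
Apply Lemma~\ref{lem:gap} to $\log\tilde\omega$, and~\eqref{eq:cacc} to
$\zeta=\tilde\omega-M_1$. This gives
\[
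R^2\mu(\omega>M_2)\le O(K_0)\,\mu(\omega>M_1)
+d^{O(1)}\big(M_2e^{-K/2}\sqrt{v\mu(\cO)}+\mu(\mathrm{atypical})\big).
\]
Take $R$ to be a large multiple of $\sqrt{K_0}$ and iterate $\lceil\log^2d\rceil$
times, starting from $M$. The last level $M'$ has $M'e^{-K/2}$ negligible. It
remains to use $\mu(\cO)\le\mu(\omega>M')+M'^2e^{-K}v$.
\end{proof}

\begin{prop}\label{prop:rough}
We have $D+\Delta\lesssim1$, and $\mu(Z\le z_0-K)$ is negligible for some
$K\lesssim1$.
\end{prop}

\begin{proof}
Put $K_0=D+\Delta+\log^{10}d=O(\ell)$ and $k=K_0^{3/4}$. We show that
$K_0\lesssim k$.

\emph{Step 1: comparison with a larger ball.} Let $Q\ge0$ be least with
$\mu(\log g^2>Q)\le\frac14$. Since $\E_\mu(\log g^2)_-\le1$, we have $Q=O(K_0)$.
Take $K=Q+2k$, an admissible $\kappa=K+k+O(1)$, and
$\Psi=a_\kappa(\max(Z,z_0-K-2u_*))$. Write $w=Z-z_\kappa$. By
Lemma~\ref{lem:airy}(c), $-\log\Psi=O(\log d+(w_+/\ell)^{3/2})$. As
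$\E_\mu|w|=O(\ell)$, it follows that
\begin{equation}\label{eq:Psi}
\mu(\log\Psi^2<-k)=O(K_0^{-1/2}).
\end{equation}
By~\eqref{eq:typ}, Lemma~\ref{lem:tail} applies with $2\log M=Q+k$. So
$\mu(Z\le z_0-K)$ is negligible.

We may thus restrict attention to typical vertices with $Z>z_0-K$ and
$w\lesssim s$. At these vertices $\rho\lesssim1/k$, in the notation of
Lemma~\ref{lem:airy}(c). Taking $\zeta=\omega$ in~\eqref{eq:cacc} gives
\[
\cE_\Psi:=\sum_ec_e^\Psi(\nabla_e\omega)^2\le\beta\kappa-\E_\mu W+\tO(K_0/k),
\]
and also $\cE_\Psi=O(K_0)$. Hence $\Var_\mu\log\omega=O(K_0)$, by
Lemma~\ref{lem:gap}. If $Q>0$, then $\log\omega^2\ge Q$ with probability at least
$\frac14$. Chebyshev's inequality and~\eqref{eq:Psi} then give $\log g^2\ge Q-2k$
with probability $1-O(K_0^{-1/2})$. So in any case $D\ge Q-O(k)$, and therefore
\begin{equation}\label{eq:step1}
\cE_\Psi+\E_\mu W-\beta D\le\tO(k).
\end{equation}

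\emph{Step 2: the conditional means of $\Psi^2\gamma$.} These are
$\hat m_j=\tanh(u_j+\nabla_j\log\Psi)$. Evaluating edge by edge gives
$\cE_\Psi=\sum_j\E_\mu\JJ(m_j,\hat m_j)$. Write
\[
\hat m_j=\tau_j+2\psi_\kappa(Z)n_j+e_j,\qquad e_j=O(u_j\rho^2).
\]
We claim that $\E_\mu|e|^2=O(1)$. Since $\E_\mu w^2=O(s^2)$, it suffices to bound
$s^2\E_\mu[w^{-4};\,w\le c\ell]$. Use a second admissible value
$\kappa'=\kappa+k+O(1)$, with conditional means $\hat m'$. Its energy is also
$O(K_0)$, so $\E_\mu|\hat m-\hat m'|^2=O(K_0)$. For $w\le c\ell$,
Lemma~\ref{lem:airy}(b) gives $\psi_\kappa-\psi_{\kappa'}\asymp k/w^2$, so that
$|\hat m-\hat m'|\asymp sk/w^2$. The claim follows, because $K_0\le k^2$.

\emph{Step 3: erasing coordinates.} Let $S$ omit each coordinate independently with
probability $p$. Expectations now include $S$. Put
\[
M_j=\E_\mu[X_j\mid X_{S\setminus\{j\}}],\qquad q_j=M_j-\tau_j,\qquad
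\Sigma(p)=\sum_j\E q_j^2=p^{-1}\E\sum_{j\notin S}q_j^2.
\]
We always have $\Sigma(p)\le\Sigma(0)=O(\ell)$. Let $1/\ell\le p\le\frac12$. Then
$\sum_{j\notin S}u_j^2\asymp ps^2$, except with negligible probability. For
$j\notin S$ we have $q_j=2\bar\psi n_j+q_j'$, where
\[
\bar\psi=\E_\mu[\psi_\kappa(Z)\mid X_S],\qquad
q_j'=\E_\mu[m_j-\hat m_j+e_j\mid X_S],\qquad
\E\sum_{j\notin S}q_j'^2=O(pK_0).
\]
Let $\Omega=\sum_{j\notin S}u_j\cosh u_j\,q_j$. We have
$\sum_ju_j\cosh u_j(\bar m_j-\tau_j)=O(\ell)$, by (W1) and
$\E_\mu Z-\E_\gamma Z=O(\ell)$. With Lemma~\ref{lem:gap}, this gives
$\E\Omega^2=O(ps^2)$. Solving for $\bar\psi$ in terms of $\Omega$ and $q'$, we find
that
\[
s^2\E\bar\psi^2=O(K_0+1/p),\qquad\text{and hence}\qquad\Sigma(p)=O(K_0+1/p).
\]
The derivative of $\E D(\mu_S\|\gamma_S)$ in $p$ is
$-\sum_j\E\,\KK(M_j,\tau_j)=O(\Sigma(p))$. From now on let $p=K_0^{-1/2}$.
Integrating up to this value, and applying Lemma~\ref{lem:fil} to $\mu_S$, gives
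\begin{equation}\label{eq:step3}
D\le\E D(\mu_S\|\gamma_S)+O(k)
\le\sum_j\E\,\KK(M_j,\tau_j)-c\sum_j\Var M_j+O(k).
\end{equation}

\emph{Step 4: the energy after erasure.} Let $\JJ^*$ be formed like $\JJ$ from the
convex conjugate $\sqrt{1+y^2}-1$ of $\jj$. Put $y_j=\jj'(\tau_j)$ and
$\hat y_j=\jj'(\hat m_j)=y_j+\tO(1/k)$. For every $\vartheta$,
\[
\JJ(m_j,\hat m_j)\ge\vartheta(m_j-\hat m_j)-\JJ^*(\hat y_j+\vartheta,\hat y_j)
\ge\vartheta(m_j-\hat m_j)-\JJ^*(y_j+\vartheta,y_j)-\tO(\vartheta^2/k).
\]
Take $\vartheta$ to be $\jj'(M_j)-y_j$ truncated to $[-R,R]$, where $R=K_0^{1/4}$.
Then $\vartheta=\jj''(\tau_j)q_j+O(Rq_j^2)$ and
$\vartheta q_j-\JJ^*(y_j+\vartheta,y_j)=\JJ(M_j,\tau_j)-O(q_j^2/R)$. Since
$\jj''(\tau_j)n_j=u_j\cosh u_j$, Step 3 gives
\[
\sum_j\E\,\jj''(\tau_j)q_j(\hat m_j-\tau_j)
=2p^{-1}\E\bar\psi\Omega+O(\sqrt{K_0})=O(k).
\]
As $\Sigma(p)=O(K_0)$, we conclude that
$\cE_\Psi\ge\sum_j\E\,\JJ(M_j,\tau_j)-\tO(k)$.

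Finally, $\sum_j\E(\JJ-\beta\KK)(M_j,\tau_j)+\E_\mu W=\sum_j\E\,\pp(M_j)$. So
\eqref{eq:step1} and~\eqref{eq:step3} yield
$\sum_j(\E\,\pp(M_j)+\Var M_j)\lesssim k$. By~\eqref{eq:means} and (W1), both
$\Delta$ and $\Sigma(p)$ are $\tO(k)$. By~\eqref{eq:step3}, so is $D$. Thus
$K_0\lesssim K_0^{3/4}$, as required.
\end{proof}

\section{Hamming ball is best up to the threshold}\label{sec:best}

We can now prove part (i) of our main result.

\thmMain*

Here is an outline. We follow a random decreasing path through the cube, and record
how far beyond $z_0$ it leaves the set. Calling this distance $h$, the volume
constraint says that $\log\E e^h$ is at most a small quantity $L$ that depends on
the weights. Along the path, $g$ is close to a multiple of $a_0(Z)$. The multiplier
is nearly a function $G$ of one point of the path, and the eigenvalue gain is at
most about $\beta\E hG^2-\cE(G)-\E_\mu W$. By~\eqref{eq:lsi2}, this is at most about
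$\beta L-\delta(G^2\gamma)$. Near the threshold, the last term is at least about
$\Delta/24$. Every error will be small compared with a quantity $N^2$ that vanishes
for the ball, which is what makes the result exact.

Let $K$ be a sufficiently large power of $\log d$, and let $\kappa=2K+O(1)$ be
admissible. Put $\cO=\{Z\le z_0-K\}$ and
\[
V=(U\setminus\cO)\cup\{Z>z_0+K\}.
\]
This is an up-set. Let $\Theta=c_0a_0(Z)$, $\Theta_+=\Theta\one_{Z>z_0}$ and
$\Psi=c_0a_\kappa(Z)$, where $c_0$ is chosen so that $\|\Theta_+\|=1$. The
Berry--Esseen theorem, Lemma~\ref{lem:airy}(a) and the identity
$\int_\alpha^\infty\Ai^2=\Ai'(\alpha)^2$ give
\begin{equation}\label{eq:c0}
c_0^2=(1+\so(1))\frac{\sigma\sqrt{2\pi}}{\ell\Ai'(\alpha)^2}.
\end{equation}
On $V$ and its neighbours define $\xi=g\one_V-\Theta$ and $\eta=\xi/\Psi$. Let
$\cD=\sum c_e^\Psi(\nabla_e\eta)^2$, the sum being over the edges that meet $V$.

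\subsection{A random path}

Let $\omega_j$ be independent and uniform on $[-1,1]$, and let $X_j^b$ be the sign
of $\tanh(bu_j)-\omega_j$. As the time $b$ decreases from $\infty$ to $-\infty$, the
point $X^b$ traces a decreasing path. The point $X^1$ has law $\gamma$. The path
leaves $V$ once, in some direction $J$, arriving at a vertex $y$. Put
\[
h=z_0-Z(y),\qquad\varrho=\log\E e^h,\qquad
N^2=\Delta+\cD+\E(e^{h/2}-1)^2+|\varrho|.
\]
Note that $|h|\le K+O(1)$.

We have $\PP(X^b=x)=p_b(Z(x))$, where
$p_b(z)=e^{b(z+du\tau-\delta_0)}/\prod_j2\cosh bu_j$. This is log-concave in $b$.
Let $I=\{b:|b-1|\le s^{-1}\log d\}$. For $|z|\lesssim\ell$, Taylor expansion gives
$p_b(z)=(1+\so(1))p_1(z)e^{-\sigma^2(b-1)^2/2}$ on $I$, and the times outside $I$
make a negligible relative contribution. Define
$\cT\varphi=\sigma^2\int_I\varphi(X^b)\,db$. Then, for $\varphi\ge0$ supported on
$|Z|\lesssim\ell$,
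\begin{equation}\label{eq:avg}
\E\,\cT\varphi=(1+\so(1))\sigma\sqrt{2\pi}\,\E_\gamma\varphi.
\end{equation}
Let $e$ be an edge in direction $j$, and let $z_e$ be the mean of $Z$ at its ends.
The path uses $e$ with probability
\begin{equation}\label{eq:flux}
F_e=u_j\int_{-\infty}^\infty\frac{p_b(z_e)}{\cosh bu_j}\,db
=(1+\so(1))\frac{\sqrt{2\pi}\,u_j}{\sigma\cosh u_j}\,c_e,
\end{equation}
where the estimate is for $|z_e|\lesssim\ell$. Differentiating under the integral
shows that the first two derivatives of the error term in $(z_e,u_j)$ are also
$\so(1)$.

Given $X^b=x$, the coordinates of the path remain independent. For $b,b'\in I$,
\begin{equation}\label{eq:drift}
\frac{\partial}{\partial b'}\E[X_j^{b'}\mid X^b=x]
=n_j\mp u_j(1\pm\tau_j)(x_j-\tau_j)+O(u_j|I|),
\end{equation}
with the upper signs when $b'>b$. Call the path \emph{regular} if $Z(X^b)$ crosses
$[-s,s]$ during $I$ and
\[
Z(X^{b'})-Z(X^{b''})=\sigma^2(b'-b'')+\tO\big(1+s|b'-b''|^{1/2}\big)
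\qquad\text{for all }b',b''\in I.
\]
On a regular path, a function $\chi$ supported on $|z|\lesssim\ell$ satisfies
$\cT\chi(Z)=\int\chi+\tO(\sqrt\ell\int|d\chi|)$.

Let $x$ be typical, with $|Z(x)|\lesssim\ell$. Condition on the time at which the
path reaches $x$, and use~\eqref{eq:drift}, Bernstein's inequality and a union bound
over a fine grid of times. This shows that the path visits $x$ and is irregular with
probability a negligible multiple of $\gamma(x)$. So irregular paths can be ignored
when we estimate expressions quadratic in $\eta$. They contribute a negligible
multiple of $N^2$, plus a negligible term from atypical vertices which is absent in
the balanced case.

Finally, call $j$ \emph{deviant} if $|u_j-u|>s^{-1/8}$. There are at most
$\sqrt s\,\Delta$ such coordinates. So, even conditionally on $X^1$, the probability
that one of them flips during $I$ is $\so(\Delta)$.

\subsection{The volume constraint}

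The gain from the spacing of the layers is measured by
\[
L=s^{-2}\sum_ju_j^2(u_j-u)=s^{-2}\sum_j(u_j-u)^2(u_j+u/2).
\]
The second expression, and Cauchy--Schwarz applied to the first, give
\begin{equation}\label{eq:L}
0\le L\le\frac{\Delta}{2us^2}\qquad\text{and}\qquad L\le\frac{\sqrt\Delta}s.
\end{equation}

\begin{lem}\label{lem:exit}
If $F(v)=O(|v-u|)$, then $\E F(u_J)=s^{-2}\sum_ju_j^2F(u_j)+\so(N^2)$.
\end{lem}

\begin{proof}
The balanced case is trivial, so we may discard negligible terms. Put
$c_j=u_jF(u_j)$, so that $|c|=O(\sqrt\Delta)$, and let
$Y_b=\sum c_j(X_j^b-\tanh bu_j)$. We may assume that $Y_b\lesssim|c|$ throughout
$I$. For any function $\varphi$,
\begin{equation}\label{eq:russo}
\int\E\,Y_b\,\varphi(X^b)\,db
=\sum_jF(u_j)\sum_{e\text{ in direction }j}F_e\nabla_e\varphi.
\end{equation}
For $\varphi=\one_V$ this equals $\E F(u_J)$. We compare $\one_V$ with a smooth
function of $Z$.

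Choose $\chi$ with bounded derivatives, equal to $z-z_0$ for $z\le z_0+K$ and to $0$
for $z\ge z_0+2K$. Put
$\tilde\chi(z)=\frac1{2\sigma^2}\sum_jn_j(\chi(z)-\chi(z-2u_j))$. This equals $1$
for $z\le z_0+K$, so $\one_V=(1-\tilde\chi(Z))+\one_V\tilde\chi(Z)$. A regular path
spends time $\tO(s^{-2})$ in the zone $|Z-z_0|\le3K$.

First take $\varphi=1-\tilde\chi(Z)$. Taylor expansion shows that the inner sum
in~\eqref{eq:russo} is $u_j^2(\Xi+\tO(u_j^2/s^2))$, where
$\Xi=-\int\E\tilde\chi'(Z(X^b))\,db$. The inner sums add up to $1$, so
$\Xi=s^{-2}(1+\tO(u_*^2))$. Hence this $\varphi$ contributes
$s^{-2}\sum u_j^2F(u_j)+\tO(u_*^2\sqrt\Delta/s)$. The error is $\so(\Delta)$ by
(W2).

For the other part, note that a coordinate equal to $1$ flips at rate
$u_j(1-\tanh bu_j)$ as $b$ decreases. The drift of $Y_b$ is a centred linear form of
norm $O(u_*|c|)$. The drift of $\chi(Z)$ is $-\sigma^2\tilde\chi(Z)+\tO(u_*s)$, by
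concentration. The product of their jumps contributes
$O(\sum|c_j|u_j^2)=O(u_*s|c|)$. So Dynkin's formula for $Y_b\,\chi(Z)$, stopped on
leaving $V$, gives
\[
\int\E\,Y_b\one_V\tilde\chi(Z)\,db
=\tO\big(|c|\,\E|h|/s^2+u_*|c|/s^3\big).
\]
This is $\so(N^2)$, because $u_*\le u_*^2/u=O(s^2\sqrt{s\Delta})$.
\end{proof}

\begin{lem}\label{lem:volume}
We have $\E e^h=O(1)$, $\ |\E h|+\E h^2\lesssim N^2$, and $\varrho\le L+\so(N^2)$.
\end{lem}

\begin{proof}
The point $X^0$ is uniform, so $2^{-d}|V|$ is the probability that the path leaves
$V$ at a negative time. Thus $2^{-d}|V|=\E\Upsilon(z_0-h+u_J,u_J)$, where
\[
\Upsilon(z,v)=\int_{-\infty}^0\frac{p_b(z)}{\cosh bv}\,db\Big/
\int_{-\infty}^\infty\frac{p_b(z)}{\cosh bv}\,db.
\]
The first integral is concentrated on $|b|\lesssim s^{-2}$, and the second on $I$.
So $\log\Upsilon$ differs from $-z+\log\cosh v$ by a function whose first two
derivatives are $\so(1)$. With equal weights, $\Upsilon(z_0+u,u)=2^{-d}|B|$ exactly.
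By (W3), passing to the weights $u_j$ changes $\log p_b$ by $O(\Delta|b(b-1)|)$ for
bounded $b$. Therefore
\begin{equation}\label{eq:vol}
\frac{|V|}{|B|}=(1+\so(\Delta))\,
\E\exp\Big((1+\varepsilon_1)h-\varepsilon_2(u_J-u)+O((u_J-u)^2)+\so(h^2)\Big),
\end{equation}
with constants $\varepsilon_1=\so(1)$ and $\varepsilon_2=1-\tau+\so(1)$. The same
calculation shows that $p_1(z_0)\asymp1/(s|B|)$.

It follows that $|\{Z>z_0+K\}|$ is a negligible multiple of $|B|$. In the balanced
case, $U$ misses at most a proportion $\PP(h<0)=O(N^2/u^2)$ of each layer of $B$. So
in both cases $|V|\le|B|(1+\so(N^2))$ and $|V|\le2|B|$. In particular $\E e^h=O(1)$.
The second assertion follows, since $h^2$ and $e^h-1-h$ are $\tO((e^{h/2}-1)^2)$.

At most $|V|$ edges leave $V$ in direction $j$, and each has
$F_ee^h=O(1/(s^2|B|))$. Hence $\E[(1+e^h);\,J\text{ deviant}]=\so(\Delta)$, and so
$\E|u_J-u|(e^{h/2}-1)^2=\so(N^2)$. By Lemma~\ref{lem:exit},
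\begin{equation}\label{eq:uJ}
\E(u_J-u)=L+\so(N^2)\qquad\text{and}\qquad\E(u_J-u)^2=\so(N^2).
\end{equation}
Together these give $\E|u_J-u||e^h-1|=\so(N^2)$. Expanding~\eqref{eq:vol} now shows
that $\varrho\le\E e^h-1\le\varepsilon_2L+\so(N^2)$. Since $0\le L=O(\Delta)$, we
are done.
\end{proof}

\subsection{The energy along the path}

Put $\varpi=s^{-1/100}$. The \emph{window} $\cW$ is the set of $z>\alpha\ell$ with
$\Ai(z/\ell)\ge\varpi$, or the corresponding set of vertices. It is an interval of
length $\tO(\ell)$, and its vertices lie in $V$. Let
$\chi_0(z)=\one_\cW\Ai(z/\ell)^2/(\ell\Ai'(\alpha)^2)$. Then $\int\chi_0=1-\so(1)$.
On $\cW$, both $\Theta^2$ and $\Psi^2$ equal $(1+\so(1))\sigma\sqrt{2\pi}\chi_0$.

Let $\cD_1$ be the part of $\cD$ coming from edges inside $\cW$, and $\cD_0$ the part
from edges whose lower end is below $\cW$. Let $\eta_*$ be the value of $\eta$ at the
last vertex of the path in $\cW$.

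Give each edge of the path the resistance $r_e=F_e/c_e^\Psi$. For any set of edges
meeting $V$, the expected sum of $(\nabla_e\eta)^2/r_e$ over those on the path is at
most their contribution to $\cD$. By~\eqref{eq:c0} and~\eqref{eq:flux}, the part of
the path inside $\cW$ has resistance $\tO(1/(\ell\varpi^2))$. Below $\cW$, consider
an edge in direction $j$ whose ends have $Z-z_\kappa$ equal to $w<w'$.
Lemma~\ref{lem:airy}(b) gives
\begin{equation}\label{eq:resist}
r_e=(1+\so(1))\frac{\cosh u}{\beta\cosh u_j}\Big(\frac1w-\frac1{w'}\Big),\qquad
\eta(y)=(1+\so(1))\frac h{\kappa-h}.
\end{equation}
Cauchy--Schwarz along the path now has two consequences. The oscillation of $\eta$
on the part of the path in $\cW$ has mean square $\so(N^2)$. The maximum of $|\eta|$
between the top of $\cW$ and $y$ has mean square $\tO(N^2)$.

\begin{lem}\label{lem:mass}
We have $\|\xi\one_V\|^2=\E\eta_*^2+\so(N^2)$. Moreover, $\|\xi\one_{V\setminus\cW}\|$
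and $\|\Theta\one_V-\Theta_+\|$ are $\so(N)$.
\end{lem}

\begin{proof}
By~\eqref{eq:avg} and the two bounds just noted, $\cW$ contributes
$\E\eta_*^2+\so(N^2)$ to $\|\xi\one_V\|^2$. For the same reason, the vertices of $V$
below $\cW$, and those in $\cW$ with $\Ai(Z/\ell)\le4\varpi$, contribute
$\tO(\varpi^2N^2)$.

For the vertices above $\cW$, let $\zeta(Z)$ rise from $0$ to $1$, with slope
$\tO(1/\ell)$, as $\Ai(Z/\ell)$ falls from $3\varpi$ to $2\varpi$. On its support
$Z\ge\ell$. Also $\cH\Psi/\Psi\lesssim1$ at typical vertices. So
\[
\beta\ell\|\zeta\xi\|^2\le\langle\cH\zeta\xi,\zeta\xi\rangle
=\sum_ec_e^\Psi(\nabla_e(\zeta\eta))^2+\Big\langle\frac{\cH\Psi}\Psi,\zeta^2\xi^2\Big\rangle
\lesssim N^2+\frac{s^2}{\ell^2}\varpi^2N^2+\|\zeta\xi\|^2.
\]
As $s^2\asymp\ell^3$, this gives $\|\zeta\xi\|=\so(N)$.

If the path visits a vertex where $\Theta\one_V\ne\Theta_+$, then $|Z-z_0|\le|h|$
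there. So~\eqref{eq:avg} gives
$\|\Theta\one_V-\Theta_+\|^2\lesssim c_0^2\ell^{-2}\E h^2=\so(N^2)$.
\end{proof}

We need one more observation. Let $\Xi_j=\E_\gamma\varphi(Z,u_j,x_j)$, where
$\varphi$ is Lipschitz in its first two arguments. Exchanging $x_j$ and $x_l$ changes
$Z$ and $\log\gamma$ by at most $2|u_j-u_l|$. Hence
\begin{equation}\label{eq:swap}
|\Xi_j-\Xi_l|=O\big(|u_j-u_l|\,\E_\gamma\varphi^*(Z)\big),
\end{equation}
where $\varphi^*(z)$ bounds $\varphi$ and its Lipschitz constant within distance
$2u_*$ of $z$.

\begin{lem}\label{lem:energy}
We have $N\lesssim1$ and
\begin{equation}\label{eq:energy}
\Gamma+\E_\mu W+\cD\le\beta\kappa\,\E\eta_*^2+\beta\,\E\frac{\kappa h}{\kappa-h}+\so(N^2).
\end{equation}
\end{lem}

\begin{proof}
We first check that $\mu(\cO)$ is a negligible multiple of $N^2$. In the unbalanced
case this follows from Proposition~\ref{prop:rough}. In the balanced case, apply
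Lemma~\ref{lem:tail} to the function $(a_\kappa+a_0/4)(\max(Z,z_0-K-2u))$, with
$K_0=K$ and $M=e^{K/4}$. Its hypotheses hold as in Step 1 above. Outside $\cO$, the
inequality $\omega>M$ forces $g>2|\Theta|$, so
$\mu(\omega>M)\le4\|\xi\one_V\|^2+\mu(\cO)$. Also
$|U\cap\cO|\le|B\setminus U|\le|B|\,\PP(h<0)$. The required bound follows.

Put $g'=g\one_V$. Since $f$ is an eigenvector, the quadratic form of $\lam_1(U)-A$
takes the same value at $f\one_V$ and at $f\one_\cO$. So, by~\eqref{eq:conj},
\[
\Gamma+\E_\mu W+\langle\cH g',g'\rangle\le d^{O(1)}\mu(\cO)=\so(N^2).
\]
Write $g'=\Theta+\Psi\eta$ and sum by parts. With $\vartheta=\Theta/\Psi$, this gives
the identity
\[
\langle\cH g',g'\rangle=\cD+\Big\langle\frac{\cH\Psi}\Psi,\xi^2\one_V\Big\rangle
+\langle\cH\Theta,(\Theta+2\xi)\one_V\rangle
+\sum_{\substack{e=xy\\x\in V,\ y\notin V}}c_e^\Psi\,\vartheta(y)\nabla_e\vartheta.
\]
We estimate the last three terms in turn.

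By~\eqref{eq:typ} and Lemma~\ref{lem:airy}(c), the quantity
$\cH\Psi/\Psi+\beta\kappa$ is $\tO(1)$ at typical vertices of $V$, and $\so(1)$ at
those of $\cW$. By Lemma~\ref{lem:mass}, the first of these terms is
$-\beta\kappa\E\eta_*^2+\so(N^2)$.

Next, $\|\one_{V\cup\{Z>z_0\}}\cH\Theta\|\lesssim\sqrt\Delta/\ell$, so the second
term is $\langle\cH\Theta,\Theta_+\rangle+\so(N^2)$. By~\eqref{eq:res},
\[
-\langle\cH\Theta,\Theta_+\rangle=\sum_j(u_j^2-u^2)u_j\Xi_j+O(\Delta/\ell),\qquad
\Xi_j=c_0\E_\gamma(x_j-\tau_j)r(Z,u_j)\Theta_+.
\]
Averaging over $x_j$ gives $\Xi_j=O(u_j/\ell)$. With~\eqref{eq:swap}, this shows
that $u_j\Xi_j-u_l\Xi_l=O(|u_j^2-u_l^2|/\ell)$. Since $\sum(u_j^2-u^2)=0$, the sum
is $O(\Delta/\ell)$.

The boundary sum equals $\E[\vartheta(y)\nabla_e\vartheta/r_e]$, where $e$ is the
exit edge. By Lemma~\ref{lem:airy}(b), \eqref{eq:c0} and~\eqref{eq:flux}, this is
\[
-\beta\,\E\Big[\frac{\cosh u_J}{\cosh u}\cdot\frac{\kappa h}{\kappa-h}
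\big(1+\varepsilon(h,u_J)\big)\Big],
\]
where $\varepsilon$ and its first derivatives are $\so(1)$. By
Lemma~\ref{lem:volume} and~\eqref{eq:uJ}, it equals
$-\beta\E\frac{\kappa h}{\kappa-h}+\so(N^2)$. This proves~\eqref{eq:energy}.

Since $\|\xi\one_V\|=O(1)$, we deduce that $\cD\le\tO(1)+\so(N^2)$. The other terms
of $N^2$ are already known to be $\tO(1)$.
\end{proof}

\subsection{Passing to the product measure}

The random variable $\eta_*$ depends on the whole path. The next lemma replaces it by
a function of $X^1$, without losing a constant factor in the energy. Inside
expectations over the path, $G$ stands for $G(X^1)$.

\begin{lem}\label{lem:extend}
There is a function $G$ on the cube such that
\[
\E(G-1-\eta_*)^2=\so(N^2),\qquad\cE(G)\le\cD_1+\so(N^2),\qquad
\Big\|\sum_jn_j\nabla_jG\Big\|=\so(sN).
\]
\end{lem}

\begin{proof}
Let $\chi$ be $\chi_0$ multiplied by a smooth function of $\Ai(z/\ell)/\varpi$ that
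rises from $0$ to $1$ on $[2,3]$. Then $\int\chi=1-\so(1)$, $\chi'=O(\ell^{-2})$ and
$\chi''=O(\ell^{-3})$. Put
\[
\varphi=\chi(Z)\eta,\qquad P_b\varphi(x)=\E[\varphi(X^b)\mid X^1=x],\qquad
G_1=\sigma^2\int_IP_b\varphi\,db,\qquad G=1+\Pi G_1,
\]
where $\Pi$ is the orthogonal projection onto polynomials of degree at most $s$. In
this proof, gradients are measured with the weights $1/(2\cosh u_j)$.

Cauchy--Schwarz on regular paths and~\eqref{eq:avg} give
\[
\E|\cT(\chi\nabla\eta)|^2\le\cD_1+\so(N^2),\qquad
\E(\cT|\nabla\varphi|)^2\lesssim N_1^2,\qquad\text{where }N_1=s^{1/3}N/\varpi.
\]
By the product rule,
$\nabla_j\varphi=\chi\nabla_j\eta+2u_j\chi'\eta
+O(\ell^{-2}|\nabla_j\eta|+u_j\ell^{-3}|\eta|)$, with the error supported well inside
$\cW$. So, in mean square,
\begin{equation}\label{eq:grad}
\cT(\nabla\varphi)=\cT(\chi\nabla\eta)+2\cT(\chi'\eta)\,\bu+\so(N).
\end{equation}
Also $\nabla_jP_b=(1+O(|I|))P_b\nabla_j$. Hence
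$\nabla G_1=\E[\cT(\nabla\varphi)\mid X^1]+\so(N)$, and $\cE(G_1)\lesssim N_1^2$.

For the first assertion, note that $\cT\varphi=\eta_*+\so(N)$ in mean square.
Resampling $\omega_j$ given $X_j^1$ changes $\cT\varphi$ with probability $O(|I|)$.
The change is at most $\cT|\nabla_j\varphi|$, which does not depend on $\omega_j$. By
the Efron--Stein inequality, $\E(\cT\varphi-G_1)^2\lesssim N_1^2/s$. Also
$\|G_1-\Pi G_1\|^2=O(\cE(G_1)/s)$. Both are $\so(N^2)$.

For the third assertion, observe that $P_b\varphi(x)$ is the multilinear extension of
$\varphi$ evaluated at $\E[X^b\mid X^1=x]$. Differentiate in $b$ using
\eqref{eq:drift}, and integrate over $I$. At the ends of $I$, the norm of
$P_b\varphi$ is a negligible multiple of $N$. So, in $L^2(\gamma)$,
\[
\sum_jn_j\nabla_jG_1=\sum_j(x_j-\tau_j)\varphi_j+\tO(N_1),
\]
where $\varphi_j$ does not depend on $x_j$ and $\sum\|\varphi_j\|^2\lesssim N_1^2$.
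Each Fourier coefficient of degree at most $s$ of the sum on the right comes from at
most $s$ summands. So its part of degree at most $s$ has norm
$\tO(\sqrt s\,N_1)=\so(sN)$. Since $\nabla_jG$ is the part of $\nabla_jG_1$ of degree
at most $s-1$, the third assertion follows.

Finally, $u_j/\cosh u_j=n_j\cosh u+O(|u_j^2-u^2|)$. So the component of $\nabla G$
along $\bu$ has norm $\so(N)$. By~\eqref{eq:grad}, the orthogonal component has
squared norm at most $\cD_1+\so(N^2)$. This proves the second assertion.
\end{proof}

Let $\tilde\mu=G^2\gamma/\|G\|^2$, and let $\bb=\E_{\tilde\mu}(x-\bt)$.

\begin{lem}\label{lem:bary}
We have $\|G\|^2=1+\so(N)$ and $\bu\cdot\bb=\so(sN)$. Up to a negligible error,
$\bb=\bar m-\bt+r\bn+\so(N)$ for some scalar $r=\tO(1/s)$. Consequently
$\E_{\tilde\mu}W=\E_\mu W+\so(N^2)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:mass}, $g^2-\Theta_+^2$ has $L^1$-norm $\so(N)$ outside $\cW$. On
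$\cW$ it equals $\Psi^2(\eta^2+(2+\so(1))\eta)$. So~\eqref{eq:avg} gives
\[
0=\E_\gamma(g^2-\Theta_+^2)=\E\,\cT\big(\chi_0(\eta^2+2\eta)\big)+\so(N)
=\E(G^2-1)+\so(N).
\]

Now repeat this calculation with the extra factor $Y=\sum c_j(x_j-\tau_j)$, where
$|c|=1$ and $c\cdot\bn=0$. Outside a negligible set we have $Y\lesssim1$ and, by
\eqref{eq:drift}, $\E[(Y(X^1)-Y(x))^2\mid X^b=x]\lesssim1/s$. So we may replace
$Y(X^b)$ by $Y(X^1)$. Fourier expansion shows that, for every centred linear form
with $|c|=1$,
\begin{equation}\label{eq:YG}
\|YG\|^2=O(\|G\|^2+\cE(G))\lesssim1.
\end{equation}
So we may also replace $1+\eta_*$ by $G$. Up to a negligible error, this gives
$c\cdot\bb=\E_\mu Y-\E_\gamma Y\Theta_+^2+\so(N)$.

We have $\E_\gamma(x_j-\tau_j)\Theta_+^2=n_j\Xi_j$, where
$\Xi_j=\E_\gamma\int_0^1(\Theta_+^2)'(Z-2vu_jx_j)\,dv$. Choose $l$ with $|u_l-u|$
least. By~\eqref{eq:swap}, $\Xi_j-\Xi_l=O(|u_j-u|/\ell)$, and so
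$\E_\gamma Y\Theta_+^2=O(\sqrt\Delta/\ell)$. This proves the formula for $\bb$. The
bound on $r$ holds because $|\bb|$ and $|\bar m-\bt|$ are $\tO(1)$. The statement
about $W$ follows, since $\sum\pp'(\tau_j)n_j$ and $\sum\pp'(\tau_j)^2$ are
$O(\Delta)$. Lastly, by Lemma~\ref{lem:extend},
\[
\|G\|^2\,\bu\cdot\bb=\tfrac12\sum_jn_j\E_\gamma\nabla_j(G^2)
=\Big\langle G,\sum_jn_j\nabla_jG\Big\rangle+O(\cE(G))=\so(sN).\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{thm:main}(i) and \ref{thm:window}}

On a regular path on which no deviant coordinate flips during $I$, the resistances
in~\eqref{eq:resist} add up to at most $(1+\so(1))/(\beta(\kappa-h))$. By
Lemma~\ref{lem:extend}, the other paths contribute $\so(N^2)$ to
$\E(h^2+\eta_*^2)$. Therefore
\[
\cD_0\ge\beta\,\E\,(\kappa-h)\Big(\eta_*-\frac h{\kappa-h}\Big)^2-\so(N^2).
\]
Insert this in~\eqref{eq:energy}, and use the identity
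\[
(\kappa-h)\Big(\eta_*-\frac h{\kappa-h}\Big)^2-\kappa\eta_*^2-\frac{\kappa h}{\kappa-h}
=-h(1+\eta_*)^2.
\]
With Lemmas~\ref{lem:extend} and~\ref{lem:bary}, we obtain
\[
\Gamma+\cE(G)+\E_{\tilde\mu}W-\beta\,\E hG^2\le\so(N^2).
\]
Both $\cE(G)$ and $\E hG^2$ are $\tO(N)$, so we may rescale $G$ to have norm $1$.
Since $g\ge0$, we have $(1+\eta_*)_-=\so(|\eta_*|)$, and hence $\|G_-\|=\so(N)$. So
we may also replace $G$ by $|G|$.

Put $\delta'=\E\,G^2\log(G^2e^{\varrho-h})$. This is a relative entropy, so
$\delta'\ge\E(G-e^{(h-\varrho)/2})^2$. We have
$\E hG^2=D(\tilde\mu\|\gamma)+\varrho-\delta'$. Thus~\eqref{eq:lsi2} and
Lemma~\ref{lem:volume} give our main inequality,
\begin{equation}\label{eq:main}
\Gamma+\delta(\tilde\mu)+\beta\delta'\le\beta\varrho+\so(N^2)\le\beta L+\so(N^2).
\end{equation}
In particular, $\delta(\tilde\mu)$, $\delta'$ and $|\varrho|$ are all
$O(L)+\so(N^2)$. This is $\so(1)$, by~\eqref{eq:L}.

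To absorb the error term, we show that
\begin{equation}\label{eq:close}
N^2\lesssim L+|\bb|^2.
\end{equation}
By Lemma~\ref{lem:product}, there is a product measure $G'^2\gamma$, with $G'\ge0$,
such that $\|G-G'\|^2=O(\delta(\tilde\mu))$. Let $\bt+\bb'$ be its mean, and let $Y$
be the centred unit linear form in the direction of $\bb'$. By~\eqref{eq:YG},
\[
|\bb'|-|\bb|\le\big|\langle(Y-|\bb'|)(G+G'),G-G'\rangle\big|
\lesssim(1+|\bb'|)\sqrt{\delta(\tilde\mu)}.
\]
Also $\|G'-1\|^2\le D(G'^2\gamma\|\gamma)=O(|\bb'|^2)$. So $\|G-1\|^2$ is at most
$\tO(L+|\bb|^2)+\so(N^2)$. The same bound follows for $\E\eta_*^2$, for
$\E(e^{h/2}-1)^2$, and then for $|\E h|+\E h^2$. By~\eqref{eq:energy}, it also holds
for $\cD+\E_{\tilde\mu}W$. Finally,
$\E_{\tilde\mu}W\ge c\Delta-O(\sqrt\Delta\,|\bb|)$ by~\eqref{eq:p}. This
proves~\eqref{eq:close}.

\paragraph{The balanced case.}
Here $L=0$. By (W2) and Lemma~\ref{lem:bary}, $|\bb|=O(u/\sqrt s)+\so(N)$. So
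$N\lesssim u/\sqrt s$, by~\eqref{eq:close}. But $h$ is a multiple of $2u$, and
therefore $\E[(1+e^h);\,h\ne0]\lesssim1/s$. For a centred unit linear form
$Y=Y(X^1)$, write
\[
\E YG^2=\E Y(G^2-e^{h-\varrho})+e^{-\varrho}\,\E Y(e^h-1).
\]
Recall that $Y$ has Gaussian tails and $h\lesssim1$. By Cauchy--Schwarz
and~\eqref{eq:YG}, the first term is $\tO(\sqrt{\delta'})=\so(N)$ and the second is
$\tO(N/\sqrt s)$. Thus $|\bb|=\so(N)$, and~\eqref{eq:close} forces $N=0$. Then $h=0$
on every path, so $V=B$, and $g=\Theta>0$ on $B$ by Lemma~\ref{lem:mass}. Hence
$U=B$.

\paragraph{The unbalanced case.}
By Lemma~\ref{lem:bary}, a capped coordinate would have mean at least
$\tanh(u+1)-o(1)$ under $\tilde\mu$. By~\eqref{eq:p}, this contradicts
$\delta(\tilde\mu)=\so(1)$. So no coordinate is capped, and (W2) and
Lemma~\ref{lem:bary} give $|\bb|=\so(N)$. By~\eqref{eq:close} and~\eqref{eq:L},
\[
0<\Delta\le N^2\lesssim L\le\min\Big(\frac\Delta{2us^2},\frac{\sqrt\Delta}s\Big).
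\]
It follows that $us^2\lesssim1$, $N^2\lesssim\Delta$ and $\Delta\lesssim s^{-2}$.
Hence $u_*=\so(1)$ and $\beta=1+\so(1)$. Under $\tilde\mu$ we have
$\sum_j\E(m_j-\tau_j)^2\le2\cE(G)\lesssim N^2$. So~\eqref{eq:p} gives
\[
\delta(\tilde\mu)\ge\sum_j\pp(\tau_j)-O(\sqrt\Delta\,|\bb|)-\tO(u^2N^2)
\ge(1-o(1))\frac\Delta{24}.
\]
Inequality~\eqref{eq:main} now becomes
\begin{equation}\label{eq:final}
0\le\Gamma\le L-(1-o(1))\frac\Delta{24}.
\end{equation}
By~\eqref{eq:L}, this forces $us^2\le12+o(1)$, that is,
$t\le(\theta_0+o(1))d^{2/3}$.

So under the hypothesis of Theorem~\ref{thm:main}(i) only the balanced case occurs,
and every maximiser is a Hamming ball. A proper spanning subgraph of a ball has a
smaller eigenvalue, and so Theorem~\ref{thm:main} is proved.

For the upper bound in Theorem~\ref{thm:window}, we may assume that
$\theta\le\theta_0$ and that we are in the unbalanced case. We have
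$\Delta=\sum u_j^2(u_j^2-u^2)$ and $\sum u_j^2=s^2$. So~\eqref{eq:final} gives
\[
\Gamma\le\max_v\Big(v-u-(1-o(1))\frac{s^2}{24}(v^2-u^2)\Big)
=\frac{(12-us^2)^2+o(1)}{24s^2}.
\]
Substituting $us^2\to8\theta^3$ and $s^2\sim4\theta^2d^{1/3}$ completes the proof.
\qed

\section{Conclusion}\label{sec:conclusion}

Among linear radii, Theorem~\ref{thm:main} decides whether $H_d^i$ is a maximiser
for all but $o(d^{2/3})$ values of $i\le d/2$. The hypothesis $i\ge\eps d$ keeps the
weights $u_j$ bounded, which we used throughout. For $i=o(d)$ the parameter $u$ tends
to infinity, and our estimates are not uniform in that range.

Beyond the threshold, Theorem~\ref{thm:window} determines $\Lambda(|H_d^i|)$ up to
$o(d^{-1/3})$, but it does not identify the maximisers. The value is asymptotically
attained by a ball in about $(2\theta^3/3)^2d$ coordinates times a cube. Such a
product will usually not have exactly the prescribed order, which suggests the
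following question.

\begin{question}
Let $0<\theta<\theta_0$ and $i=d/2-(\theta+o(1))d^{2/3}$. Does every maximiser with
$|H_d^i|$ vertices lie between $H_{d'}^{i'}\times Q_{d-d'}$ and
$H_{d'}^{i'+1}\times Q_{d-d'}$, for some $d'$ and $i'$, up to an automorphism of the
cube?
\end{question}

\end{document}
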